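\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ClassR}{\mathrm R}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Fug}{\mathrm{Fug}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\jet}[1]{\langle #1\rangle}
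\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Rounding and strong approximation of Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet, Ponce and Van Schaftingen have shown that a \(W^{k,p}\) map from a domain of dimension \(m>kp\) into a compact manifold is a strong limit of maps with structured singularities of dimension \(m-e-1\) exactly when it is \((\floor{kp},e)\)-extendable. We give a short self-contained proof of this theorem. Every Sobolev map is shown to be a limit of maps \(F(x,\Phi(x))\), where \(F\) is smooth and \(\Phi\) is an explicit mollification of the integer part. Singularities are then removed by extending \(F\) and regularizing \(\Phi\). No opening, thickening or shrinking is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let \(k\ge1\) be an integer, let \(1\le p<\infty\), and let \(\cN\subset\R^\nu\) be a compact smooth manifold without boundary. The domain \(\cV\) is a bounded Lipschitz open set \(\Omega\subset\R^m\), or a compact smooth manifold \(\cM\subset\R^\varkappa\) of dimension \(m\) without boundary. The set
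\[
W^{k,p}(\cV;\cN)=\bigl\{u\in W^{k,p}(\cV;\R^\nu): u(\cV)\subset\cN\bigr\}
\]
inherits its distance from the linear Sobolev space. Since mollification destroys the constraint, one faces the following

\begin{problem}
Which maps in \(W^{k,p}(\cV;\cN)\) are limits of smooth maps into \(\cN\)? For the other ones, how small can the singular sets of the approximating maps be?
\end{problem}

Smooth maps are dense when \(kp\ge m\), by an argument of Schoen and Uhlenbeck~\cite{SU83}. For \(k=1\) and \(p<m\), the density question was settled by Bethuel~\cite{Bethuel} and by Hang and Lin~\cite{HL}, in terms of restrictions to skeletons of dimension \(\floor p\). Higher orders on a cube are treated in~\cite{BPVS15} and fractional orders in~\cite{Detaille}. The problem as stated, for an individual map, was solved by Bousquet, Ponce and Van Schaftingen~\cite{BPVS}; see~\cite{CO} for a recent description by chains when \(k=1\) and \(m=p+1\). Our purpose is to give a simple proof of the main theorem of~\cite{BPVS}. From now on,
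\[
q=kp<m,\qquad \ell=\floor q,\qquad e\in\{\ell,\dots,m\},\qquad i^*=m-i-1 .
\]

We recall the notions involved. A \emph{polytope} \(K^e\) is the union of a finite simplicial complex in a Euclidean space whose maximal simplices all have dimension \(e\). The union \(K^\ell\) of its \(\ell\)-dimensional simplices carries the Euclidean distance and the measure \(\cH^\ell\). For \(f\in L^1(K^\ell;\R^\nu)\), let
\[
\omega(f,r)=\sup_{x\in K^\ell,\ 0<\rho\le r}\ \fint_{B_\rho(x)}\fint_{B_\rho(x)}|f(y)-f(z)|\dif y\dif z
\]
and \(\|f\|_{\VMO}=\|f\|_{L^1}+\sup_{r>0}\omega(f,r)\). One says that \(f\) is \(\VMO\) if \(\omega(f,r)\to0\) as \(r\to0\), and writes \(f\sim g\) when \(f\) and \(g\) are joined by a continuous path in \(\VMO(K^\ell;\cN)\). Given a summable \(w\colon\cV\to[0,+\infty]\), the class \(\Fug_w(K^\ell;\cV)\) of \emph{Fuglede maps} consists of the Lipschitz maps \(\gamma\colon K^\ell\to\cV\) for which \(w\circ\gamma\) is summable. All functions are Borel and everywhere defined.

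\begin{definition}\label{defExt}
A map \(u\colon\cV\to\cN\) is \emph{\((\ell,e)\)-extendable} if there is a summable function \(w\), called a \emph{detector}, with the following property. Whenever \(\gamma\colon K^e\to\cV\) is Lipschitz and \(\gamma|_{K^\ell}\in\Fug_w(K^\ell;\cV)\), the map \(u\circ\gamma|_{K^\ell}\) is \(\VMO\) and
\[
u\circ\gamma|_{K^\ell}\sim G|_{K^\ell}\quad\text{for some }G\in C^0(K^e;\cN).
\]
\end{definition}

In~\cite{BPVS} this notion is introduced within a class \(\VMO^\ell\). That class contains all the maps considered here, see Corollary~\ref{corVMOl}.

\begin{definition}\label{defR}
For \(0\le i<m\), the class \(\ClassR_i(\cV;\cN)\) consists of the maps \(u\colon\cV\to\cN\) that are smooth outside a set \(T\) and satisfy
\[
|D^ju(x)|\le C_j\,d(x,T)^{-j}\quad\text{for every }j\ge1 .
\]
When \(\cV=\Omega\), the set \(T\) is a finite union of \(i\)-dimensional affine planes parallel to coordinate planes. When \(\cV=\cM\), it is a finite union of \(i\)-dimensional compact submanifolds without boundary which intersect cleanly: each nonempty intersection is a submanifold whose tangent spaces are the intersections of the tangent spaces. Finally, \(\ClassR_{-1}(\cV;\cN)=C^\infty(\overline\cV;\cN)\), and this class is contained in all the others.
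\end{definition}

\begin{theorem}[{\cite[Theorem~10.4]{BPVS}}]\label{thmMain}
A map \(u\in W^{k,p}(\cV;\cN)\) is \((\ell,e)\)-extendable if and only if it is the \(W^{k,p}\) limit of a sequence in \(\ClassR_{e^*}(\cV;\cN)\).
\end{theorem}

The case \(e=m\) describes the closure of smooth maps. The case \(e=\ell\) gives the density of \(\ClassR_{\ell^*}\) in the whole space.

The proof in~\cite{BPVS} applies in turn opening, adaptive smoothing, thickening, a smooth extension and shrinking, and carries the topological information through a second, fully opened map. Opening, thickening and shrinking are imported from~\cite{BPVS15}, where each is built by induction over the faces of a cubication. Our starting point is a situation in which none of this is required.

\begin{example}\label{exModel}
Let \(m=\ell+1\) and \(u(x)=F(x/|x|)\), where \(F\colon\mathbb S^\ell\to\cN\) extends smoothly to the closed unit ball with values in \(\cN\). The smooth maps \(F\bigl(x/\sqrt{|x|^2+\epsilon^2}\bigr)\) converge to \(u\) in \(W^{k,p}_{\mathrm{loc}}\) by dominated convergence. The size of the derivatives of the extension is irrelevant, because \(F\) is fixed before \(\epsilon\to0\).
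\end{example}

We reduce the general case to this mechanism. The role of \(x/|x|\) is played by a map \(\Phi\) with values in the \(\ell\)-skeleton of a grid, which is independent of \(u\) up to translation and scaling (Section~\ref{secRounding}). On a grid of unit size, the approximation of \(u\) is given by the single formula
\begin{equation}\label{eqFormula}
v(x)=\int_{\R^m}u\bigl((1-\psi(x))\,\Phi(x)+\psi(x)(x+z)\bigr)\,\varphi(z)\dif z ,
\end{equation}
where \(\varphi\) is a mollifier and the cut-off \(\psi>0\) is small where \(u\) oscillates and equals \(1\) away from that region (Section~\ref{secFactor}). Thus \(v(x)=F(x,\Phi(x))\) with \(F\) smooth. Two standard facts on \(\VMO\) (Section~\ref{secVMO}) turn the extendability of \(u\) into an extension of \(F\), and one concludes as in Example~\ref{exModel} (Section~\ref{secOpen}). Manifolds are handled in Section~\ref{secManifold}.

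Several ingredients come from earlier work. The distinction between good and bad cubes is Bethuel's~\cite{Bethuel}. Singular retractions onto a skeleton and averaging over its translations go back to Federer and Fleming~\cite{FF}; for Sobolev maps, see~\cite{White,HL,BM} and the opening technique of Brezis and Li~\cite{BL}. Convolution at a variable scale appears in~\cite{SU82,BPVS15}, and we use interpolation as in~\cite{BPVS15}. Truncated energies serve to discard translations of a grid in~\cite{VS}. Section~\ref{secVMO} condenses arguments of Fuglede~\cite{Fuglede}, of Brezis and Nirenberg~\cite{BN} and of~\cite{BPVS}. The reductions to a larger open set and to a tubular neighborhood also follow~\cite{BPVS}. What we believe to be new is the rounding formula for \(\Phi\), the approximation~\eqref{eqFormula}, and the removal of singularities through the factorization.

\subsection*{Notation and classical tools}
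We write \(Q_r(y)=y+(-r,r)^m\) and \(Q_r=Q_r(0)\). We fix an even nonnegative \(\varphi\in C_c^\infty(Q_1)\) of integral one and set \(\varphi_t=t^{-m}\varphi(\cdot/t)\). We also fix \(\iota>0\) and \(\Pi\in C_c^\infty(\R^\nu;\R^\nu)\) which agrees on \(\cN_\iota=\{d(\cdot,\cN)<\iota\}\) with the nearest point projection onto \(\cN\).

Derivatives are measured by \(\jet v=\max_{1\le j\le k}|D^jv|^{1/j}\), which scales like a gradient. The chain rule gives
\begin{equation}\label{eqChain}
\jet{f\circ g}\le C\,(1+\jet f\circ g)\,\jet g .
\end{equation}
On \(\R^m\) and on bounded Lipschitz open sets one has the Gagliardo--Nirenberg inequality~\cite{Nirenberg}
\begin{equation}\label{eqGN}
\|D^jv\|_{L^{q/j}}\le C\,\|v\|_{L^\infty}^{1-j/k}\,\|v\|_{W^{k,p}}^{j/k}\qquad(1\le j\le k).
\end{equation}
Hence \(\jet v\in L^q\) when \(v\in W^{k,p}\cap L^\infty\). Together with the chain rule and H\"older's inequality, \eqref{eqGN} yields the \emph{continuity of composition}: if \(F\) is smooth and a uniformly bounded sequence \(v_n\) converges to \(v\) in \(W^{k,p}(\Omega)\), then \(F\circ v_n\to F\circ v\) in \(W^{k,p}(\Omega)\). Finally, the maximal operator \(M\) is bounded on \(L^r(\R^m)\) for \(r>1\), and a Sobolev function satisfies at its Lebesgue points~\cite{BH}
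\begin{equation}\label{eqPointwise}
|v(x)-v(y)|\le C\,|x-y|\,\bigl(M|Dv|(x)+M|Dv|(y)\bigr).
\end{equation}

\section{Rounding}\label{secRounding}

Let \(S^i\) be the set of points of \(\R^m\) with at most \(i\) noninteger coordinates. This is the \(i\)-skeleton of the unit grid, with \(S^m=\R^m\) and \(S^{-1}=\emptyset\). The next statement provides periodic substitutes for the maps \(x/\sqrt{|x|^2+\epsilon^2}\).

\begin{proposition}\label{propRounding}
There are maps \(\Phi_\epsilon\colon\R^m\to\R^m\), for \(0\le\epsilon\le1\), such that \(\Phi_\epsilon-\Id\) is \(\Z^m\)-periodic with values in \(\overline Q_1\), and
\begin{enumerate}[\rm(i)]
\item \(\Phi_0\) takes its values in \(S^\ell\), is smooth outside \(S^{\ell^*}\), and \(\jet{\Phi_0}\in L^q_{\mathrm{loc}}(\R^m)\);
\item for \(\epsilon>0\), \(\Phi_\epsilon\) takes its values in \(S^e\), is smooth outside \(S^{e^*}\) and, if \(e<m\), satisfies \(|D^j\Phi_\epsilon|\le C_{j,\epsilon}\,d(\cdot,S^{e^*})^{-j}\) for every \(j\ge1\);
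\item \(\Phi_\epsilon\to\Phi_0\) in \(W^{k,p}_{\mathrm{loc}}(\R^m)\) as \(\epsilon\to0\).
\end{enumerate}
\end{proposition}

\begin{proof}
For \(x\in\R^m\) and \(r\ge0\), let
\[
\Gamma(x,r)=\int_{\R^m}\floor{x+rz}\,\varphi(z)\dif z ,
\]
the integer part being taken in each coordinate. As \(\varphi\) is even, \(x-\Gamma(x,r)\) is the mollification of the fractional part at scale \(r\). It is therefore periodic in \(x\) with values in \([0,1]^m\), and the derivatives with respect to \((x,r)\) satisfy
\begin{equation}\label{eqGamma}
|D^j\Gamma(x,r)|\le C_j\,r^{-j}\qquad(0<r\le1).
\end{equation}
Moreover, the \(i\)th coordinate of \(\Gamma(x,r)\) is an integer whenever \(d(x_i,\Z)\ge r\).

We take \(\Phi_\epsilon(x)=\Gamma(x,r_\epsilon(x))\), with the following radius. Put \(x_{m+1}=1/2\), which serves to include the case \(e=m\). For sets \(I\subset J\subset\{1,\dots,m+1\}\) with \(\#I=\ell+1\) and \(\#J=e+1\), let
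\[
P_{I,J}(x)=\sum_{i\in I}\sin^2\pi x_i+\epsilon^2\sum_{i\in J\setminus I}\sin^2\pi x_i ,
\qquad
r_\epsilon=\frac1{\pi\sqrt{m+1}}\biggl(\sum_{I,J}\frac1{P_{I,J}}\biggr)^{-1/2},
\]
with \(r_\epsilon=0\) where some \(P_{I,J}\) vanishes.

Since \(|\sin\pi t|\le\pi\,d(t,\Z)\), we have \(r_\epsilon(x)\le\max_{i\in J}d(x_i,\Z)\le 1/2\) for each \(J\). Among any \(e+1\) coordinates of \(\Phi_\epsilon(x)\) there is thus an integer, that is, \(\Phi_\epsilon(x)\in S^e\). For \(\epsilon=0\) the same holds with \(I\) in place of \(J\), so that \(\Phi_0(x)\in S^\ell\).

Since \(|\sin\pi t|\ge2\,d(t,\Z)\), we also have
\begin{equation}\label{eqLower}
r_\epsilon\ge r_0\ge c\,d(\cdot,S^{\ell^*})
\qquad\text{and}\qquad
r_\epsilon\ge c\,\epsilon\,d(\cdot,S^{e^*}),
\end{equation}
where the last distance is replaced by \(1\) if \(e=m\).

On the set \(\{r_\epsilon>0\}\), each \(P=P_{I,J}\) has bounded derivatives and satisfies \(|DP|\le CP^{1/2}\) and \(P\ge r_\epsilon^2\). Hence \(|D^jP|\le C_jP\,r_\epsilon^{-j}\) for every \(j\). This family of estimates is preserved by sums and real powers of positive functions, so \(|D^jr_\epsilon|\le C_jr_\epsilon^{1-j}\). By~\eqref{eqGamma} and the chain rule,
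\[
|D^j\Phi_\epsilon|\le C_j\,r_\epsilon^{-j},
\]
with constants independent of \(\epsilon\). In view of~\eqref{eqLower}, this proves (ii).

The set \(S^{\ell^*}\) has codimension \(\ell+1>q\), so \(d(\cdot,S^{\ell^*})^{-q}\) is locally summable and (i) follows. Outside \(S^{\ell^*}\), the maps \(\Phi_\epsilon\) converge pointwise to \(\Phi_0\) with all their derivatives. Up to order \(k\), these are also weak derivatives on \(\R^m\), because the codimension is at least \(2\). Dominated convergence gives (iii).
\end{proof}

The translates \(\Phi_\epsilon^a(x)=a+\Phi_\epsilon(x-a)\) have the same properties relative to the grid translated by \(a\in\R^m\).

\section{Factorization}\label{secFactor}

In this section, \(u\in(W^{k,p}\cap L^\infty)(\R^m;\R^\nu)\) and the grid has unit size. Consider the smooth map
\[
U(x,y,t)=(\varphi_t*u)\bigl(y+t(x-y)\bigr)\qquad(x,y\in\R^m,\ t>0).
\]
One has \(U(x,y,1)=\varphi*u(x)\) and \(U(y,y,t)=\varphi_t*u(y)\). For \(x-y\in\overline Q_1\), the value \(U(x,y,t)\) is an average of \(u\) over \(Q_{2t}(y)\) with density at most \(Ct^{-m}\). If \(u\) maps this cube into \(\cN\), the Poincar\'e and H\"older inequalities give
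\begin{equation}\label{eqDistance}
d(U(x,y,t),\cN)\le\fint_{Q_{2t}(y)}|U(x,y,t)-u|\le C_0\biggl(t^q\fint_{Q_{2t}(y)}\jet u^q\biggr)^{1/q}.
\end{equation}
We set \(\kappa=\iota/(2C_0)\) and
\[
\cE(u)=\int_{\{\jet u>\kappa\}}\jet u^q .
\]

\begin{proposition}\label{propFactor}
For every \(a\) in a subset of \([0,1]^m\) of positive measure, there is a smooth function \(\psi\colon\R^m\to(0,1]\) with \(\inf\psi>0\) such that
\begin{enumerate}[\rm(i)]
\item if \(y\in S^\ell+a\) and \(u(Q_2(y))\subset\cN\), then
\[
U(x,y,t)\in\cN_\iota\quad\text{whenever }x-y\in\overline Q_1\text{ and }0<t\le\psi(x);
\]
\item the map \(v(x)=U(x,\Phi_0^a(x),\psi(x))\) satisfies
\[
\bigl|\{v\ne\varphi*u\}\bigr|+\int_{\R^m}\jet{v-\varphi*u}^q\le C\,\cE(u),
\]
where \(C\) depends on \(u\) only through \(\|u\|_{L^\infty}\).
\end{enumerate}
\end{proposition}

We call a cube \(Q_{2t}(y)\) with \(0<t\le1\) \emph{bad} if \(t^q\fint_{Q_{2t}(y)}\jet u^q\ge2\kappa^q\). For any other cube with \(t\le 1\), the right-hand side of~\eqref{eqDistance} is less than \(\iota\). We first check that a typical translate of \(S^\ell\) meets few bad cubes. For \(0<s\le1\), let
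\[
g_s=\jet u^q\,\mathbf 1_{\{\jet u>\kappa/s\}} .
\]

\begin{lemma}\label{lemCount}
The bad cubes \(Q_{2t}(y)\) with \(t\le s\) are covered by a countable family \(\mathcal Q_s\) of cubes \(Q_r(z)\) with \(r\le10\), such that the number \(n_s(a)\) of members of \(\mathcal Q_s\) which meet \(S^\ell+a\) satisfies
\[
\int_{[0,1]^m}n_s(a)\dif a\le C\int_{\R^m}g_s .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemCount}]
Since \(\jet u^q\le(\kappa/s)^q+g_s\), a bad cube with \(t\le s\) satisfies \(t^q\fint_{Q_{2t}(y)}g_s\ge\kappa^q\). As \(\ell\le q\) and \(t\le1\), we get
\[
t^{m-\ell}\le t^{m-q}\le C\int_{Q_{2t}(y)}g_s .
\]
Vitali's covering lemma provides disjoint such cubes \(Q_{2t_i}(y_i)\) whose dilates \(Q_{10t_i}(y_i)\) cover all of them. These dilates form \(\mathcal Q_s\). If \(S^\ell+a\) meets \(Q_{10t_i}(y_i)\), then \(m-\ell\) coordinates of \(a-y_i\) are within \(10t_i\) of an integer. The set of such \(a\in[0,1]^m\) has measure at most \(Ct_i^{m-\ell}\). It remains to sum over \(i\).
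\end{proof}

\begin{proof}[Proof of Proposition~\ref{propFactor}]
\emph{Choice of the translation.}
Since \(\int g_s\to0\) as \(s\to0\), Lemma~\ref{lemCount} allows us to fix \(s\in(0,1)\) such that \(n_s\) vanishes on at least half of \([0,1]^m\). Take a smooth \(\theta\colon\R\to[s,1]\), equal to \(s\) on \((-\infty,0]\) and to \(1\) on \([1,\infty)\), with derivatives bounded independently of \(s\). Set
\[
h=(1+\jet{\Phi_0})^q,\qquad \bar g(y,t)=\fint_{Q_{2t}(y)}g_1 ,
\]
and
\[
\mathcal I(a)=\int_{-1}^2\int_{\R^m}\bar g\bigl(\Phi_0^a(x),\theta(\sigma)\bigr)\,h(x-a)\dif x\dif\sigma .
\]
The function \(h\) is periodic and locally summable, and \(\int\bar g(y,t)\dif y=\cE(u)\) for every \(t\). For fixed \(x\), the integrand of \(\mathcal I\) is periodic in \(a\). Substituting \(z=x-a\) and then integrating in \(x\), we find
\begin{align*}
\int_{[0,1]^m}\mathcal I(a)\dif a
&=\int_{-1}^2\int_{[0,1]^m}\int_{\R^m}\bar g\bigl(x+\Phi_0(z)-z,\theta(\sigma)\bigr)\,h(z)\dif x\dif z\dif\sigma\\
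&=3\,\cE(u)\int_{[0,1]^m}h .
\end{align*}
By Lemma~\ref{lemCount} and Chebyshev's inequality, every \(a\) in a set of measure at least \(1/4\) satisfies
\begin{equation}\label{eqChoice}
n_s(a)=0\qquad\text{and}\qquad n_1(a)+\mathcal I(a)\le C\,\cE(u).
\end{equation}

\emph{Choice of the cut-off.}
Fix such an \(a\), and let \(Z\) be the set of centers of the \(n_1(a)\) cubes of \(\mathcal Q_1\) which meet \(S^\ell+a\). The function \(\zeta=2-2\,\varphi*\mathbf 1_{Z+Q_{12}}\) takes its values in \([0,2]\), vanishes on \(Z+Q_{11}\), and equals \(2\) outside \(E=Z+\overline Q_{13}\). We take
\[
\psi=\theta(\zeta-b),
\]
for some \(b\in[0,1]\). Then \(\psi=s\) on \(Z+Q_{11}\), \(\psi=1\) outside \(E\), and the derivatives of \(\psi\) are bounded independently of \(u\). We choose \(b\) so that
\begin{equation}\label{eqb}
\int_{\R^m}\bar g\bigl(\Phi_0^a(x),\psi(x)\bigr)\,h(x-a)\dif x\le\mathcal I(a).
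\end{equation}
This is possible: by the substitution \(\sigma=\zeta(x)-b\), the integral of the left-hand side over \(b\in[0,1]\) is at most \(\mathcal I(a)\).

\emph{Proof of }(i).
By~\eqref{eqDistance}, it suffices to show that \(Q_{2t}(y)\) is not bad. Suppose that it is. Since \(y\in S^\ell+a\) and \(n_s(a)=0\), we have \(t>s\). On the other hand \(y\in Z+Q_{10}\), whence \(x\in Z+Q_{11}\) and \(t\le\psi(x)=s\). This is a contradiction.

\emph{Proof of }(ii).
Outside \(E\) we have \(v=\varphi*u\), and \(|E|\le Cn_1(a)\). To estimate \(v\) on \(E\), write \(v=\hat u\circ\Psi\) with
\[
\hat u(y,t)=\int_{\R^m}u(y+tz)\,\varphi(z)\dif z,
\qquad
\Psi=\bigl(\Phi_0^a+\psi\,(\Id-\Phi_0^a),\ \psi\bigr).
\]
The Leibniz rule gives \(\jet\Psi^q\le C\,h(\cdot-a)\). Differentiating under the integral sign, we get \(|D^j\hat u(y,t)|\le C\fint_{Q_t(y)}|D^ju|\) for \(1\le j\le k\). By Jensen's inequality with exponent \(q/j\ge1\),
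\[
\jet{\hat u}^q(y,t)\le C\fint_{Q_t(y)}\jet u^q\le C\biggl(\kappa^q+\fint_{Q_t(y)}g_1\biggr).
\]
For \((y,t)=\Psi(x)\), the cube \(Q_t(y)\) lies in \(Q_{2\psi(x)}(\Phi_0^a(x))\). Hence, by~\eqref{eqChain},
\[
\jet v^q(x)\le C\bigl(1+\bar g(\Phi_0^a(x),\psi(x))\bigr)\,h(x-a)
\]
for almost every \(x\). Periodicity yields \(\int_Eh(\cdot-a)\le Cn_1(a)\), and \(\jet{\varphi*u}\le C\) because \(u\) is bounded. From~\eqref{eqb} and~\eqref{eqChoice} we conclude that
\[
\int_E\jet{v-\varphi*u}^q\le C\bigl(n_1(a)+\mathcal I(a)\bigr)\le C\,\cE(u).\qedhere
\]
\end{proof}

\section{Generic composition and homotopy}\label{secVMO}

Two facts connect Definition~\ref{defExt} with ordinary homotopies. Both are known~\cite{Fuglede,BN,BPVS}, and we include their proofs. They rely on the observation that a ball of radius \(\rho\) in \(K^\ell\) has measure comparable to \(\rho^\ell\), as long as \(\rho\) stays bounded. Constants in this section may depend on \(K^\ell\).

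\begin{proposition}\label{propFuglede}
Let \(u_j\to u\) in \(W^{1,\ell}(\Omega;\R^\nu)\), where \(\Omega\) is a bounded Lipschitz open set or \(\R^m\). Assume that \(u_j\) is smooth outside a closed set \(T_j\) which is empty or such that \(d(\cdot,T_j)^{-\ell}\) is summable in \(\Omega\). After passing to a subsequence, there is a summable \(w\) such that, for every polytope \(K^\ell\) and every \(\gamma\in\Fug_w(K^\ell;\Omega)\), the image of \(\gamma\) misses all the \(T_j\), the map \(u\circ\gamma\) is \(\VMO\), and
\begin{equation}\label{eqFuglede}
\|u_j\circ\gamma-u\circ\gamma\|_{\VMO}\le C\,2^{-j}\,(1+|\gamma|_{\Lip})\,\|w\circ\gamma\|_{L^1}^{1/\ell}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that \(u_j\to u\) outside a negligible Borel set \(N\), and that \(u_{j+1}-u_j\) has an extension \(v_j\) with \(\|v_j\|_{W^{1,\ell}(\R^m)}\le4^{-j}\). Let \(g_j=|v_j|+|Dv_j|\) if \(\ell=1\), and \(g_j=|v_j|+M|Dv_j|\) if \(\ell\ge2\). In both cases \(\|g_j\|_{L^\ell}\le C4^{-j}\). For sufficiently small \(\alpha_j>0\), the function
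\[
w=\Bigl(\sum_j2^jg_j\Bigr)^\ell+\sum_{T_j\ne\emptyset}\alpha_j\,d(\cdot,T_j)^{-\ell}+\infty\cdot\mathbf 1_N
\]
is summable in \(\Omega\). Let \(\gamma\in\Fug_w(K^\ell;\Omega)\). If we had \(\gamma(x_0)\in T_j\), then \(w(\gamma(x))\ge c\,|x-x_0|^{-\ell}\), which is not summable in \(K^\ell\). Thus every \(v_j\) is smooth near the image of \(\gamma\).

We claim that
\[
\|v_j\circ\gamma\|_{\VMO}\le C\,(1+|\gamma|_{\Lip})\,\|g_j\circ\gamma\|_{L^\ell}.
\]
For \(\ell=1\), the fundamental theorem of calculus on each edge even bounds \(\|v_j\circ\gamma\|_{L^\infty}\) by the right-hand side. For \(\ell\ge2\), the bound on the \(L^1\) norm is clear. By~\eqref{eqPointwise} and H\"older's inequality, the double average of \(|v_j(\gamma(y))-v_j(\gamma(z))|\) over a ball \(B\) of radius \(\rho\le\operatorname{diam}K^\ell\) is at most
\[
C\,|\gamma|_{\Lip}\,\rho\fint_Bg_j\circ\gamma\le C\,|\gamma|_{\Lip}\,\|g_j\circ\gamma\|_{L^\ell},
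\]
which proves the claim. Now \(g_j\le2^{-j}w^{1/\ell}\), and \(u\circ\gamma-u_j\circ\gamma=\sum_{i\ge j}v_i\circ\gamma\) almost everywhere in \(K^\ell\). Summation gives~\eqref{eqFuglede}. In particular, \(u\circ\gamma\) is a \(\VMO\) limit of continuous maps.
\end{proof}

\begin{corollary}\label{corVMOl}
Every \(u\in W^{1,\ell}(\Omega;\R^\nu)\) belongs to the class \(\VMO^\ell\) of~\cite{BPVS}. That is, for some summable \(w\), the map \(u\circ\gamma\) is \(\VMO\) for every \(\gamma\in\Fug_w(K^\ell;\Omega)\), and \(u\circ\gamma_n\to u\circ\gamma\) in \(\VMO\) whenever \(\gamma_n\to\gamma\) uniformly with \(|\gamma_n|_{\Lip}+\|w\circ\gamma_n\|_{L^1}\) bounded.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{propFuglede} to smooth maps \(u_j\). Estimate~\eqref{eqFuglede} for \(\gamma_n\) is uniform in \(n\), and \(u_j\circ\gamma_n\to u_j\circ\gamma\) uniformly for each \(j\).
\end{proof}

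\begin{proposition}\label{propHomotopy}
Let \(K^\ell\) be a polytope.
\begin{enumerate}[\rm(i)]
\item If \(f_j\in C^0(K^\ell;\cN_\iota)\) converges in \(\VMO\) to \(f\in\VMO(K^\ell;\cN)\), then \(\Pi\circ f_j\sim f\) for large \(j\).
\item Two maps \(f,g\in C^0(K^\ell;\cN)\) satisfy \(f\sim g\) if and only if they are homotopic.
\end{enumerate}
\end{proposition}

\begin{proof}
For \(0<s\le1\), let \(A_sf(x)\) be the average of \(f\) with weight \((s-|x-\cdot|)_+\), and let \(A_0f=f\). The kernel of \(A_s\) is at most \(Cs^{-\ell}\mathbf 1_{\{|x-y|<s\}}\). The map \((s,f)\mapsto A_sf\) is continuous from \((0,1]\times L^1\) into \(C^0\). As \(s\to0\), we have \(A_sf\to f\) uniformly if \(f\) is continuous, and hence in \(L^1\) in general. For \(\cN\)-valued \(f\) and \(0<s\le r\le1\),
\begin{equation}\label{eqAverage}
d(A_sf,\cN)\le C\,\omega(f,s)\qquad\text{and}\qquad\omega(A_sf,r)\le C\,\omega(f,2r).
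\end{equation}
The first estimate follows by averaging \(|A_sf(x)-f|\) over \(B_s(x)\). For the second one, let \(\rho\le r\) and let \(c\) be the mean of \(f\) on \(B=B_{2\max\{\rho,s\}}(x)\). Tonelli's theorem gives
\[
\fint_{B_\rho(x)}|A_sf-c|\le C\,\frac{\min\{\rho,s\}^\ell}{\rho^\ell s^\ell}\int_B|f-c|\le C\fint_B|f-c| .
\]

Let \(\mathcal F\) be a family of \(\cN\)-valued maps on which \(\omega(\cdot,r)\to0\) uniformly as \(r\to0\). By~\eqref{eqAverage}, there is \(r>0\) such that \(A_sf\) takes its values in \(\cN_\iota\) for all \(s\le r\) and \(f\in\mathcal F\). The path \(s\in[0,r]\mapsto\Pi\circ A_sf\) joins \(f\) to the continuous map \(f^\flat=\Pi\circ A_rf\). It is an ordinary homotopy if \(f\) is continuous. In general it is continuous in \(\VMO\), including at \(s=0\), since for \(s\le\delta\le1\),
\[
\|\Pi\circ A_sf-f\|_{\VMO}\le C_\delta\|A_sf-f\|_{L^1}+C\,\omega(f,2\delta).
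\]
Note that \(\omega(\cdot,r)\to0\) uniformly on compact subsets of \(\VMO\), because these functionals are \(1\)-Lipschitz.

For (i), we may thus take \(\mathcal F=\{f\}\cup\{\Pi\circ f_j\}_j\). Then \((\Pi\circ f_j)^\flat\to f^\flat\) uniformly, and so \(\Pi\circ f_j\sim(\Pi\circ f_j)^\flat\sim f^\flat\sim f\) for large \(j\). For (ii), let \(\mathcal F\) be the image of a path \(H\) from \(f\) to \(g\). Then \(t\mapsto H(t)^\flat\) is a homotopy from \(f^\flat\) to \(g^\flat\), so \(f\) and \(g\) are homotopic. The converse is clear.
\end{proof}

\begin{remark}\label{remPullback}
Suppose that \(u\) is \((\ell,e)\)-extendable with detector \(w\), and that \(\sigma\) is a smooth map into the domain of \(u\) such that \(w\circ\sigma\) is summable. Testing \(u\) with \(\sigma\circ\gamma\) shows that \(u\circ\sigma\) is \((\ell,e)\)-extendable with detector \(w\circ\sigma\). The same applies to the property in Corollary~\ref{corVMOl}.
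\end{remark}

\section{Approximation on open sets}\label{secOpen}

We now prove Theorem~\ref{thmMain} for \(\cV=\Omega\). By~\eqref{eqGN}, convergence in \(W^{k,p}(\Omega;\cN)\) implies convergence in \(W^{1,\ell}\). The reverse implication is therefore contained in

\begin{proposition}\label{propNecessary}
Let \(u_j\to u\) in \(W^{1,\ell}(\Omega;\cN)\). Assume that \(u_j\) is smooth outside a finite union \(T_j\), possibly empty, of compact subsets of submanifolds of codimension \(e+1\). Then \(u\) is \((\ell,e)\)-extendable.
\end{proposition}

\begin{proof}
Since \(\ell<e+1\), Proposition~\ref{propFuglede} applies and provides a subsequence and a function \(w\). Let \(\gamma\colon K^e\to\Omega\) be Lipschitz with \(\gamma|_{K^\ell}\in\Fug_w(K^\ell;\Omega)\). By Proposition~\ref{propHomotopy}(i), there is \(j\) such that \(u\circ\gamma|_{K^\ell}\sim u_j\circ\gamma|_{K^\ell}\). The set of differences \(T_j-\gamma(K^e)\) is negligible, being a Lipschitz image of \(T_j\times K^e\), which has dimension at most \(m-1\). For any small \(\xi\) outside this set, \(G=u_j\circ(\gamma+\xi)\) is continuous on \(K^e\). As \(\gamma(K^\ell)\) is at positive distance from \(T_j\), the maps \(u_j\circ(\gamma+\lambda\xi)|_{K^\ell}\) with \(0\le\lambda\le1\) form a homotopy from \(u_j\circ\gamma|_{K^\ell}\) to \(G|_{K^\ell}\).
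\end{proof}

The direct implication rests on the following counterpart of Example~\ref{exModel}.

\begin{proposition}\label{propRemoval}
Let \(u\in(W^{k,p}\cap L^\infty)(\R^m;\R^\nu)\) have compact support. Assume that \(u\) is \(\cN\)-valued and \((\ell,e)\)-extendable in an open set containing \(\overline\Omega+Q_6\). Then the map \(v\) of Proposition~\ref{propFactor} can be chosen so that \(\Pi\circ v|_\Omega\) is a \(W^{k,p}\) limit of maps in \(\ClassR_{e^*}(\Omega;\cN)\).
\end{proposition}

\begin{proof}
Let \(L^m\) be the union of the closed cubes of the unit grid which meet \(\overline\Omega+\overline Q_2\), and let \(L^i=L^m\cap S^i\). For \(a\in[0,1]^m\) and \(y\in L^m+a\), we have \(Q_2(y)\subset\overline\Omega+Q_6\). Barycentric subdivision turns \(L^e\) into a polytope \(K^e\) with \(L^\ell\subset K^\ell\).

Let \(w_1\) be a detector from Definition~\ref{defExt}, and let \(w_2\) be given by Proposition~\ref{propFuglede} for a sequence \(\varphi_{t_j}*u\) with \(t_j\to0\). By Tonelli's theorem, for almost every \(a\in[0,1]^m\) the translation \(\gamma=\Id+a\) is a Fuglede map on \(K^\ell\) for both \(w_1\) and \(w_2\). Fix such an \(a\) for which Proposition~\ref{propFactor} also holds, and let \(\psi\) and \(v\) be as in that proposition. Then
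\[
v(x)=F(x,\Phi_0^a(x)),\qquad\text{where }F(x,y)=U(x,y,\psi(x))
\]
is smooth on \(\R^{2m}\). Consider the compact sets
\[
X^i=\bigl\{(x,y): y\in L^i+a,\ x-y\in\overline Q_1\bigr\}\simeq L^i\times\overline Q_1 .
\]
Proposition~\ref{propFactor}(i) shows that \(F(X^\ell)\subset\cN_\iota\).

We first extend \(F|_{X^\ell}\) to \(X^e\). Let \(t_j\le\inf\psi\). Decreasing the last argument of \(U\) linearly from \(\psi(x)\) to \(t_j\), and then moving \(x\) linearly to \(y\), we deform \(F|_{X^\ell}\) into
\[
(x,y)\longmapsto U(y,y,t_j)=\varphi_{t_j}*u(y).
\]
By Proposition~\ref{propFactor}(i) again, this homotopy stays in \(\cN_\iota\). Extendability provides \(G\in C^0(L^e;\cN)\) such that \(u\circ\gamma\sim G\) on \(K^\ell\). This relation restricts to \(L^\ell\), since balls centered on \(L^\ell\) have comparable measures in the two polytopes. By Propositions~\ref{propFuglede} and~\ref{propHomotopy}, for large \(j\) the maps \(\Pi\circ(\varphi_{t_j}*u)\circ\gamma\) and \(G\) are homotopic on \(L^\ell\). Each point \(z\in\cN_\iota\) is joined to \(\Pi(z)\) by a segment in \(\cN_\iota\). Hence \(F|_{X^\ell}\) is homotopic in \(\cN_\iota\) to \((x,y)\mapsto G(y-a)\), a map defined on all of \(X^e\). By the homotopy extension property~\cite[Proposition~0.16]{Hatcher}, \(F|_{X^\ell}\) has a continuous extension \(F_1\colon X^e\to\cN_\iota\).

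Since \(F_1-F\) vanishes on \(X^\ell\), it is a uniform limit on \(X^e\) of maps in \(C_c^\infty(\R^{2m}\setminus X^\ell;\R^\nu)\). Adding a close enough approximation to \(F\), we obtain a smooth \(\widetilde F\colon\R^{2m}\to\R^\nu\) with
\[
\widetilde F=F\ \text{ on }X^\ell\qquad\text{and}\qquad\widetilde F(X^e)\subset\cN_\iota .
\]
For \(x\in\overline\Omega\), the point \((x,\Phi_\epsilon^a(x))\) belongs to \(X^e\), and to \(X^\ell\) if \(\epsilon=0\). By Proposition~\ref{propRounding}(ii) and the chain rule, for \(\epsilon>0\) the map
\[
v_\epsilon(x)=\Pi\bigl(\widetilde F(x,\Phi_\epsilon^a(x))\bigr)
\]
belongs to \(\ClassR_{e^*}(\Omega;\cN)\). Its singular set is made of the finitely many planes of \(S^{e^*}+a\) within distance \(\sqrt m\) of \(\Omega\). By Proposition~\ref{propRounding}(iii) and the continuity of composition, \(v_\epsilon\to v_0=\Pi\circ v\) in \(W^{k,p}(\Omega)\).
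\end{proof}

\begin{proof}[Proof of the direct implication of Theorem~\ref{thmMain} for \(\cV=\Omega\)]
Assume first that \(u\) is an \((\ell,e)\)-extendable \(W^{k,p}\) map on a neighborhood of \(\overline\Omega\). After multiplication by a cut-off function, \(u\) is bounded, has compact support in \(\R^m\), and is unchanged on a smaller neighborhood. For small \(\eta>0\), Proposition~\ref{propRemoval} applies to \(u(\eta\,\cdot)\) and \(\Omega/\eta\), thanks to Remark~\ref{remPullback}. Scaling back, we get maps \(u_\eta\), bounded by \(\|u\|_{L^\infty}\), such that \(\Pi\circ u_\eta|_\Omega\) lies in the closure of \(\ClassR_{e^*}(\Omega;\cN)\). The estimate of Proposition~\ref{propFactor}(ii) becomes
\[
\eta^{-q}\,\bigl|\{u_\eta\ne\varphi_\eta*u\}\bigr|+\int_{\R^m}\jet{u_\eta-\varphi_\eta*u}^q\le C\int_{\{\jet u>\kappa/\eta\}}\jet u^q ,
\]
with \(C\) independent of \(\eta\). The right-hand side tends to zero with \(\eta\). Since \(\Omega\) is bounded and \(\varphi_\eta*u\to u\), it follows that \(u_\eta\to u\) in \(W^{k,p}(\Omega)\). By the continuity of composition, \(\Pi\circ u_\eta\to u\) as well.

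In the general case, cover \(\partial\Omega\) by finitely many balls \(B_i\) such that \(\Omega\) coincides in \(3B_i\) with the strict epigraph of a Lipschitz function in a direction \(n_i\). Take \(\chi_i\in C_c^\infty(2B_i;[0,1])\) equal to \(1\) on \(B_i\), and let \(\Lambda_t\) be the composition of the maps \(x\mapsto x+t\chi_i(x)n_i\). For small \(t>0\), each factor is a diffeomorphism of \(\R^m\) which sends \(\Omega\) into itself, and which sends into \(\Omega\) every boundary point that it moves. Thus \(\Lambda_t(\overline\Omega)\subset\Omega\). By Remark~\ref{remPullback}, the first case applies to \(u\circ\Lambda_t\). Since \(\Lambda_t\to\Id\) with all derivatives, \(u\circ\Lambda_t\to u\) in \(W^{k,p}(\Omega)\), and the proof is complete.
\end{proof}

The next two remarks are not needed for Theorem~\ref{thmMain}. They cover other formulations found in~\cite{BPVS}.

\begin{remark}
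On a ball, \cite[Theorem~1.10]{BPVS} only assumes that \(u\circ\gamma\) is \(\VMO\)-homotopic to a constant for Fuglede maps \(\gamma\) on \(\mathbb S^\ell\). In the proof of Proposition~\ref{propRemoval}, apply this assumption to the boundaries of the \((\ell+1)\)-faces of \(L^m+a\), which are biLipschitz spheres. It shows that \(\Pi\circ(\varphi_{t_j}*u)\circ\gamma\) extends from \(L^\ell\) to \(L^{\ell+1}\) for large \(j\). For a ball centered at the origin \(L^m\) is star-shaped, so by cellular approximation \(L^\ell\) is contractible within \(L^{\ell+1}\). One may then take \(e=m\) and \(G\) constant, and the proof gives approximation by smooth maps.
\end{remark}

\begin{remark}
Definition~\ref{defR} measures the distance to the whole union of planes \(T\). The theorem remains true with the distance to \(T'=T\cap\Omega\). Indeed, let \(v\in\ClassR_{e^*}(\Omega;\cN)\). If \(T'\) is empty, then \(v\circ\Lambda_t\) is smooth on \(\overline\Omega\). Otherwise, let \(\delta\) be a regularized distance to \(T'\), comparable to \(d(\cdot,T')\) and with \(|D^j\delta|\le C_j\delta^{1-j}\) \cite[Chapter~VI, Theorem~2]{Stein}, and set \(\Theta_t(x)=\Lambda_{t\delta(x)}(x)\). The map \(\Theta_t-\Id\) is \(Ct\)-Lipschitz and bounded by \(Ct\delta\). The Lipschitz graph condition gives \(d(\Lambda_\tau(x),\partial\Omega)\ge c\tau\) in \(\Omega\) for small \(\tau\). For small \(t\) we thus have \(ct\delta\le d(\Theta_t,T)\le C\delta\) in \(\Omega\), and
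\[
|D^j(v\circ\Theta_t)|\le C_j\,d(\Theta_t,T)^{-j}\le C_j'\,(t\delta)^{-j}.
\]
This is the required estimate. For \(j\le k\), the \(p\)th powers of the middle terms are equi-integrable by a change of variables, so \(v\circ\Theta_t\to v\) in \(W^{k,p}(\Omega)\).
\end{remark}

\section{Approximation on manifolds}\label{secManifold}

Let \(\Omega=\cM+B_\delta\subset\R^\varkappa\), with \(\delta\) so small that the nearest point projection \(\widetilde\Pi\) onto \(\cM\) is a smooth submersion near \(\overline\Omega\). Composition with \(\widetilde\Pi\) is bounded from \(L^1(\cM)\) to \(L^1(\Omega)\) and from \(W^{k,p}(\cM)\) to \(W^{k,p}(\Omega)\). For small \(\xi\in\R^\varkappa\), the map \(\tau_\xi=\widetilde\Pi(\cdot+\xi)\) is a diffeomorphism of \(\cM\), which tends to the identity with all derivatives as \(\xi\to0\).

\begin{proof}[Proof of Theorem~\ref{thmMain} for \(\cV=\cM\)]
Set \(\tilde u=u\circ\widetilde\Pi\).

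``\(\Longleftarrow\)''.
If \(u_j\in\ClassR_{e^*}(\cM;\cN)\) converges to \(u\), then \(u_j\circ\widetilde\Pi\to\tilde u\), and the singular sets of these maps still have codimension \(e+1\). By Proposition~\ref{propNecessary}, \(\tilde u\) is \((\ell,e)\)-extendable. Let \(w\) be a detector, enlarged so as to satisfy Corollary~\ref{corVMOl}. By Tonelli's theorem, there is a small \(\xi\) such that \(w(\cdot+\xi)\) is summable in \(\cM\). For \(\sigma=\tau_\xi^{-1}+\xi\), we then have \(u=\tilde u\circ\sigma\) with \(w\circ\sigma\) summable. By Remark~\ref{remPullback}, \(u\) belongs to \(\VMO^\ell\) and is \((\ell,e)\)-extendable.

``\(\Longrightarrow\)''.
By Remark~\ref{remPullback}, \(\tilde u\) is \((\ell,e)\)-extendable. Section~\ref{secOpen} provides maps \(v_j\in\ClassR_{\varkappa-e-1}(\Omega;\cN)\) converging to \(\tilde u\), whose singular sets \(T_j\) are finite unions of planes of codimension \(e+1\). By Tonelli's theorem and the density of smooth functions, every \(f\in W^{k,p}(\Omega)\) satisfies
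\[
\int_{B_\delta}\|f(\cdot+\xi)\|_{W^{k,p}(\cM)}^p\dif\xi\le C\,\|f\|_{W^{k,p}(\Omega)}^p .
\]
Along a subsequence, we thus have \(v_j(\cdot+\xi)\to u\circ\tau_\xi\) in \(W^{k,p}(\cM)\) for almost every small \(\xi\).

Each nonempty intersection \(P\) of planes of \(T_j\) is a level set of a coordinate projection. By Sard's lemma for the restriction of this projection to \(\cM\), for almost every \(\xi\) all the sets \(P-\xi\) are transversal to \(\cM\). For such \(\xi\), the traces on \(\cM\) of the planes of \(T_j-\xi\) are empty or compact submanifolds of dimension \(m-e-1\) without boundary, and they intersect cleanly. They are all empty if \(e=m\). Near \(\cM\cap(P-\xi)\), the projection defining \(P\) is part of a system of local coordinates on \(\cM\). By compactness,
\[
d(x+\xi,P)\ge c\,d\bigl(x,\cM\cap(P-\xi)\bigr)\qquad(x\in\cM),
\]
where the last distance is replaced by \(1\) if the trace is empty. Hence \(v_j(\cdot+\xi)\in\ClassR_{e^*}(\cM;\cN)\).

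It follows that \(u\circ\tau_\xi\) lies in the closure of \(\ClassR_{e^*}(\cM;\cN)\) for almost every small \(\xi\). Since \(u\circ\tau_\xi\to u\) in \(W^{k,p}(\cM)\) as \(\xi\to0\), so does \(u\).
\end{proof}

\end{document}
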